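# Short Proofs of the Soft-Bit Bound and the $\mathbb Z_m$ Stability Condition for LDPC Codes

Claude

*Autonomous unpublished manuscript*

*Abstract*— Wang, Kulkarni, and Poor proved that a low-density parity-check (LDPC) ensemble decodable by belief propagation on a binary symmetric channel is decodable on every symmetric channel of no larger soft bit value. The underlying theorem compares Bhattacharyya noise parameters for an arbitrary encoder and an arbitrary prior. A direct proof of this theorem is given in full generality. Squaring a sum of two terms makes the required concavity evident, so that neither derivatives nor the theory of less noisy channels are needed.

The other sharp result of the same authors, the stability condition for $\mathbb Z_m$ LDPC codes, is also reproved. In its necessity part, one pointwise inequality and the Cauchy–Schwarz inequality replace the erasure decomposition and the large deviation estimate.

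## I. INTRODUCTION

Density evolution [2] determines the asymptotic performance of belief propagation (BP) on a low-density parity-check (LDPC) ensemble, one channel at a time. A guarantee for a whole class of channels calls for a bound in terms of a few noise measures. For binary-input/symmetric-output (BI-SO) channels, iterative bounds of this type are due to Burshtein and Miller [3] for the soft bit value, to Khandekar and McEliece [4] for the Bhattacharyya noise parameter, and to Land *et al.* [5] and Sutskover *et al.* [6] for the mutual information.

Wang *et al.* [1] found a non-iterative bound that loses nothing on the binary symmetric channel (BSC). Among BI-SO channels of a given soft bit value, the BSC maximizes the Bhattacharyya noise parameter of any encoded bit [1, Theorems 8 and 9]. This theorem is our main subject. Its original proof rests on a long calculus argument, and a later route passes through several results on the less noisy order [7]–[11]. We show that one algebraic identity, (5) below, is enough.

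We also treat the matching stability conditions for $\mathbb Z_m$ codes [1, Corollary 1 and Theorem 3], which extend the binary condition of Richardson *et al.* [12] and parallel the $\mathsf{GF}(q)$ condition of Bennatan and Burshtein [13]. The contribution in both cases is the proof, and no result of [1] is assumed. The two-dimensional bound and the bounds for non-symmetric channels in [1] are separate results and are not considered.

Section II fixes notation, and Section III describes the tree channel and the known proofs. The non-iterative bound is proved in Section IV. Section V and the APPENDIX deal with stability and are independent of Section IV. Concluding remarks are in Section VI.

## II. FORMULATION

All channels are memoryless. Transition laws are written as densities with respect to a dominating measure $dy$.

### A. Symmetric Channels

*1) Definition:* A channel with input in $\mathbb Z_m$ is $m$-ary-input/symmetric-output (MI-SO) if some bijection $\mathcal T$ of the outputs, with $\mathcal T^m$ the identity, carries the output law for input $a$ to that for input $a+1$, for every $a$. BI-SO channels are the case $m=2$. We label their inputs by $\pm1$ when convenient.

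*2) BSC Decomposition:* We recall the standard representation of a BI-SO channel $F$ [14, Ch. 4]. Write
$$F(y|w)=(1+wD(y))\bar F(y),\qquad w=\pm1,$$
where $\bar F$ is the average of the two output densities. By symmetry, $D$ and $-D$ have the same law under $\bar F$. Put $T=|D|$, and let $Z$ be the sign of $D$, chosen by a fair coin if $D=0$. Then the law of $T\in[0,1]$ does not depend on the input, and
$$\mathsf P(Z=z\mid T=t,\,W=w)=\frac{1+tzw}{2}.$$
Likelihood ratios depend only on $D=TZ$, so we may take $(T,Z)$ as the output. Thus $F$ is a BSC whose correlation $T=1-2p$ is random and known to the receiver, where $p$ denotes the crossover probability.

### B. Noise Measures

*1) Binary Inputs:* Let a bit $X$ with any prior and an observation $Y$ have joint density $q_x(y)$. The Bhattacharyya noise parameter is
$$CB:=\mathsf E\sqrt{\frac{\mathsf P(\bar X|Y)}{\mathsf P(X|Y)}}=2\int\sqrt{q_0(y)q_1(y)}\,dy,$$
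where $\bar X$ is the complement of $X$. The maximum *a posteriori* (MAP) error probability is $p_e=\int\min(q_0,q_1)\,dy$. Since $\min(q_0,q_1)^2\le q_0q_1\le(q_0+q_1)\min(q_0,q_1)$, the Cauchy–Schwarz inequality gives
$$2p_e\le CB\le2\sqrt{p_e}.\tag{1}$$
The soft bit value of a BI-SO channel is
$$SB(F):=\mathsf E\{4p(1-p)\}=1-\mathsf E\,T^2.$$

*2) $m$-ary Inputs:* Give an MI-SO channel $V$ a uniform input, and let $\pi$ be the random vector of posterior probabilities. For every nonnegative function $g$ that is homogeneous of degree one, symmetry gives
$$\int g\big(V(y|0),V(y|x)\big)\,dy=\mathsf E\sum_{a\in\mathbb Z_m}g\big(\pi(a),\pi(a+x)\big).\tag{2}$$
For $g(u,v)=\sqrt{uv}$ this quantity is denoted by $CB(0\to x)$, and $\mathsf{CB}$ is the vector of these $m$ values. Keeping only the term in which $a$ maximizes $\pi$ shows that
$$p_e=1-\mathsf E\max_a\pi(a)\le\sum_{x\ne0}CB(0\to x).\tag{3}$$

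## III. TREE CHANNELS & EXISTING PROOFS

### A. Tree Channels

Let $\lambda(z)=\sum_k\lambda_kz^{k-1}$ and $\rho(z)=\sum_k\rho_kz^{k-1}$ be the edge-degree polynomials of an ensemble over $\mathbb Z_m$ whose nonzero parity check entries equal one. For long codes on an MI-SO channel $F$, the BP message after $l$ iterations is the posterior for a tree channel $V_l$ [2]. Starting from $V_0=F$, these channels act on an input $X$ as follows.

- The check node channel $C_l$ chooses $k$ with probability $\rho_{k+1}$. It draws $X_1,\dots,X_k$ uniformly subject to $X+X_1+\dots+X_k=0$, and sends them through independent copies of $V_l$.
- The variable node channel $V_{l+1}$ chooses $k$ with probability $\lambda_{k+1}$. It sends $X$ through $F$ and through $k$ independent copies of $C_l$.

The degrees are part of the output. A check node of degree one determines its neighbor and is counted as a noiseless channel.

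Both constructions preserve symmetry: apply $\mathcal T^{-1}$ to one component at a check node, and $\mathcal T$ to all components at a variable node. At a check node with uniform $X$, the $X_i$ are independent and uniform. The posterior of $-X$ is therefore the circular convolution $\pi_1\otimes\dots\otimes\pi_k$ of independent posteriors of $V_l$.

A superscript $(l)$ marks a noise measure of $V_l$. Discarding the deepest observations of $V_{l+1}$ gives $V_l$, so $p_e^{(l)}$ and $\mathsf{CB}^{(l)}$ are non-increasing. The ensemble is *decodable* on $F$ if $p_e^{(l)}\to0$.

### B. Existing Proofs

*1) The Non-Iterative Bound:* The proof in [1, Appendix VI] replaces one channel at a time by means of Jensen's inequality, an outline that we retain. Its difficulty lies in a concavity statement [1, Proposition 5]. That statement is split into two cases, each handled by three differentiations and an auxiliary inequality [1, Lemma 10].

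The bound can also be assembled from later work. Roozbehani and Polyanskiy [7, Lemma 2] showed that a BI-SO channel is less noisy than the BSC with the same $\mathsf E\,T^2$. Gu [8, Sec. 2.2] gives a short proof of this from the $\chi^2$ characterization of the less noisy order by Makur and Polyanskiy [9, Theorem 1]. The order is preserved under products [10, Proposition 16]. By a theorem of Makur and Zheng [11], it implies domination in every operator convex $f$-divergence, including the squared Hellinger distance.

This second route compares more divergences than are needed here, and it reaches $CB$ through the integral representation of operator convex functions. The proof below uses none of these steps.

*2) The Necessary Stability Condition:* The proofs in [12], [13], and [1, Appendix III] replace a nearly noiseless message by an erasure-type channel. They expand many iterations to first order in the erasure probability and then invoke the exponential tightness of the Bhattacharyya bound. We keep the idea of linearizing at the noiseless channel, but analyze a single iteration directly.

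## IV. THE NON-ITERATIVE BOUND ON BI-SO CHANNELS

Let $(X,\mathbf W)$ have any joint distribution on $\{0,1\}\times\{\pm1\}^n$. This covers every prior on $X$ and every deterministic or randomized encoder. Send $W_1,\dots,W_n$ through independent BI-SO channels $F_1,\dots,F_n$, and let $CB(\{F_i\})$ be the Bhattacharyya noise parameter of $X$ given all the outputs.

*Theorem 1 ([1, Theorem 9]):* If $\tilde F_i$ is the BSC with $SB(\tilde F_i)=SB(F_i)$ for each $i$, then
$$CB(\{F_i\})\le CB(\{\tilde F_i\}).$$

*Proof:* For $\mathbf s\in[0,1]^n$, let $\Phi(\mathbf s)$ be the value of $CB$ when the $i$-th channel is a BSC of correlation $\sqrt{s_i}$. That is,
$$\Phi(\mathbf s)=2\sum_{\mathbf z\in\{\pm1\}^n}\sqrt{q_0(\mathbf z)q_1(\mathbf z)},\qquad
q_x(\mathbf z)=\mathsf E\Big\{1_{\{X=x\}}\prod_{i=1}^n\frac{1+\sqrt{s_i}\,z_iW_i}{2}\Big\}.\tag{4}$$
The correlations $T_i$ of the channels $F_i$ are observed, and they are independent of each other and of $(X,\mathbf W)$. The claim therefore reads
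$$\mathsf E\,\Phi(T_1^2,\dots,T_n^2)\le\Phi(\mathsf E\,T_1^2,\dots,\mathsf E\,T_n^2).$$
This follows from Jensen's inequality, applied to one coordinate after another, if $\Phi$ is concave in each $s_i$ separately.

Fix $s_j$ and $z_j$ for all $j\ne i$, and write $s=s_i$. By (4), $q_0=a+bz_i\sqrt s$ and $q_1=c+dz_i\sqrt s$, with constants satisfying $|b|\le a$ and $|d|\le c$. The two terms $z_i=\pm1$ of the sum in (4) add up to
$$h(s)=\sqrt{(a+b\sqrt s)(c+d\sqrt s)}+\sqrt{(a-b\sqrt s)(c-d\sqrt s)}.$$
Squaring gives
$$h(s)^2=2(ac+bds)+2\sqrt{(a^2-b^2s)(c^2-d^2s)}.\tag{5}$$
The first term is affine in $s$. The second is twice the geometric mean of two nonnegative affine functions, and so is concave. Hence $h^2$ is concave on $[0,1]$, and so is its square root $h$. Summing over the $z_j$, $j\neq i$, shows that $\Phi$ is concave in $s_i$. ∎

The statements about LDPC codes follow as in [1].

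*Corollary 1 ([1, Theorem 8 and Corollary 6]):* Let $F$ be a BI-SO channel, and let $\tilde F$ be the BSC with the same soft bit value. For every $(\lambda,\rho)$ and every $l$,
$$CB^{(l)}(F)\le CB^{(l)}(\tilde F).$$
If the ensemble is decodable on a BSC $F^*$ and $SB(F)\le SB(F^*)$, then it is decodable on $F$.

*Proof:* Condition on the degrees in the tree, and apply *Theorem 1* with $X$ the root bit and $\mathbf W$ the bits of the tree. Averaging over the degrees gives the first claim. For the second, $F^*$ can be obtained from $\tilde F$ by adding noise, which cannot reduce the MAP error. Thus, by (1),
$$2p_e^{(l)}(F)\le CB^{(l)}(\tilde F)\le2\sqrt{p_e^{(l)}(\tilde F)}\le2\sqrt{p_e^{(l)}(F^*)}\to0.\qquad∎$$

*Note:* A concave function lies above its chord, so the same proof shows that replacing each $T_i^2$ by a $\{0,1\}$-valued variable of the same mean cannot increase $CB$. Erasure channels with erasure probabilities $SB(F_i)$ are therefore the opposite extreme, in agreement with [3] and [7].

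## V. STABILITY OF $\mathbb Z_m$ LDPC CODES

Let $F$ be an MI-SO channel with parameters $CB(0\to x)$, and put $\epsilon_l=\max_{x\ne0}CB^{(l)}(0\to x)$.

*Theorem 2 (Sufficient Condition, [1, Theorem 2 and Corollary 1]):* For every $l$,
$$\mathsf{CB}^{(l+1)}\le\mathsf{CB}^{(0)}\lambda\big(\rho(\mathsf{CB}^{(l)})\big),\tag{6}$$
where powers in $\rho$ are circular convolutions and all other products are component-wise. Suppose also that $\lambda_1=0$ and that $\lambda_2\rho'(1)CB(0\to x)<1$ for all $x\ne0$. Then there is an $\epsilon>0$ such that, if some $\epsilon_{l_0}<\epsilon$, then $\epsilon_l$ and $p_e^{(l)}$ tend to zero at least exponentially fast, and superexponentially if $\lambda_2=0$.

The argument for this half is that of [1], written in terms of posteriors and included for completeness.

*Proof:* By the left side of (2), $\mathsf{CB}$ is multiplicative at variable nodes. By the right side, it is the expected autocorrelation of the vector $\sqrt\pi$. At a check node,
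$$\sqrt{\pi_1\otimes\dots\otimes\pi_k}\le\sqrt{\pi_1}\otimes\dots\otimes\sqrt{\pi_k}.$$
Autocorrelation is unchanged by reflection and takes convolutions to convolutions, so independence gives (6). Since $CB^{(l)}(0\to0)=1$, it follows when $\lambda_1=0$ that
$$\epsilon_{l+1}\le\lambda_2\rho'(1)\epsilon_0\,\epsilon_l+\mathcal O(\epsilon_l^2).$$
Together with (3), this proves the remaining claims. ∎

*Theorem 3 (Necessary Condition, [1, Theorem 3]):* If $\lambda_2\rho'(1)CB(0\to x)>1$ for some $x\ne0$, then $\lim_l p_e^{(l)}>0$. Consequently, by (3), $\lim_lCB^{(l)}(0\to x')>0$ for some $x'\ne0$.

The proof is in the APPENDIX. It tracks the error of testing $0$ against $x$ as a function of the weights given to the two hypotheses. A variable node of degree two translates this function by a random amount. To first order, a check node reflects it and multiplies it by at least $\rho'(1)$. The composition is a self-adjoint operator, so one iteration controls the growth over many.

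## VI. CONCLUSIONS

The extremality of the BSC for a given soft bit value follows from the concavity of the geometric mean, once the two outputs of one BSC are paired and their contribution is squared. The necessary stability condition for $\mathbb Z_m$ codes follows from a one-step linear inequality and the reflection performed by each parity check. Both arguments apply to arbitrary symmetric channels and arbitrary degree polynomials.

## APPENDIX
### PROOF OF *Theorem 3*

Fix $x$ as in the theorem. Since $p_e^{(l)}$ is non-increasing, it suffices to derive a contradiction from $p_e^{(l)}\to0$.

For real $\theta$ and a nonnegative vector $\pi$, define
$$g_\theta(u,v)=\min(e^\theta u,e^{-\theta}v),\qquad G_\theta(\pi)=\sum_ag_\theta\big(\pi(a),\pi(a+x)\big).$$
The function $G_\theta$ is monotone, homogeneous, superadditive, and invariant under cyclic shifts. Reflecting $\pi$ turns $G_\theta$ into $G_{-\theta}$. Let $\psi_l(\theta)$ and $\chi_l(\theta)$ be the quantity (2), with $g=g_\theta$, for the channels $V_l$ and $C_l$ respectively. Then
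$$e^{-|\theta|}\psi_l(0)\le\psi_l(\theta)\le CB^{(l)}(0\to x)\le1.\tag{7}$$

*1) Variable Nodes:* Let $\mu$ be the image of the measure $\sqrt{F(y|0)F(y|x)}\,dy$ under the map $L(y)=\frac12\log\frac{F(y|0)}{F(y|x)}$. Its total mass is $CB(0\to x)$. Where $F(y|0)F(y|x)>0$, we have
$$g_\theta\big(F(y|0)u,F(y|x)v\big)=\sqrt{F(y|0)F(y|x)}\;g_{\theta+L(y)}(u,v),$$
and elsewhere the left side vanishes. Keeping only variable nodes of degree two gives
$$\psi_{l+1}(\theta)\ge\lambda_2\int\chi_l(\theta+u)\,\mu(du).\tag{8}$$

On functions on $[-R,R]$, extended by zero, define
$$(Af)(\theta)=\int f(-\theta-u)\,\mu(du),\qquad\langle f,g\rangle=\frac1{2R}\int_{-R}^Rf(\theta)g(\theta)\,d\theta.$$
The operator $A$ preserves pointwise order. The substitution $\theta\mapsto-\theta-u$ shows that it is self-adjoint. Moreover,
$$\beta:=\langle1,A1\rangle=\int\Big(1-\frac{|u|}{2R}\Big)_+\mu(du)\longrightarrow CB(0\to x)\quad\text{as }R\to\infty.$$
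We may therefore fix $R$ and $\kappa$ with $0<\kappa<\lambda_2\rho'(1)$ and $\kappa\beta>1$.

*2) Check Nodes:* For $k\ge1$, the vector $\pi_1\otimes\dots\otimes\pi_k$ is a convex combination of shifts of $\pi_1$. Superadditivity thus gives $\chi_l(\theta)\ge(1-\rho_1)\psi_l(-\theta)$. The hypothesis implies $\lambda_2>0$, $\rho_1<1$, and $\psi_0>0$. By (8) and induction, every $\psi_l$ is positive.

Choose $\delta\in(0,1)$ so small that $\lambda_2\rho'(1-\delta)>\kappa$ and
$$(1-\delta)^k\ge\frac1{1+e^{-2R}}\tag{9}$$
for every $k$ with $\rho_{k+1}>0$. Call a probability vector *reliable* if its largest entry is at least $1-\delta$. The posterior of $V_l$ is reliable with probability $r_l\ge1-p_e^{(l)}/\delta$, so $r_l\to1$. Taking expectations in *Lemma 1* below and using independence, we get
$$\chi_l(\theta)\ge\rho'\big((1-\delta)r_l\big)\,\psi_l(-\theta),\qquad|\theta|\le R.\tag{10}$$

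*3) Iteration:* By (8) and (10), there is an $l_0$ such that $\psi_{l+1}\ge\kappa A\psi_l$ on $[-R,R]$ for all $l\ge l_0$. By (7), $\psi_{l_0}\ge c_0$ on this interval for some $c_0>0$. Hence $\psi_{l_0+n}\ge c_0\kappa^nA^n1$.

Self-adjointness and the Cauchy–Schwarz inequality give
$$\langle1,A^{2n}1\rangle=\langle A^n1,A^n1\rangle\ge\langle1,A^n1\rangle^2.$$
Thus $\langle1,A^n1\rangle\ge\beta^n$ whenever $n$ is a power of two; this is the easy case of the inequality of Blakley and Roy [15]. For such $n$, (7) yields
$$1\ge CB^{(l_0+n)}(0\to x)\ge\langle1,\psi_{l_0+n}\rangle\ge c_0(\kappa\beta)^n.\tag{11}$$
The right side is unbounded, which is the desired contradiction. ∎

*Lemma 1:* Let $|\theta|\le R$, and let $k\ge1$ satisfy (9). For any probability vectors $\pi_1,\dots,\pi_k$,
$$G_\theta(\pi_1\otimes\dots\otimes\pi_k)\ge(1-\delta)^{k-1}\sum_{i=1}^kG_\theta(\pi_i)\prod_{j\ne i}1_{\{\pi_j\text{ is reliable}\}}.$$

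*Proof:* Shift each $\pi_i$ so that its largest entry is at $0$. Write $\tau$ for the convolution and $\gamma=(1-\delta)^{k-1}$. If two or more vectors are unreliable, the right side is zero. If $\pi_i$ is the only unreliable one, the claim follows from $\tau\ge\gamma\pi_i$.

Suppose that all are reliable. The terms of the convolution with exactly one nonzero index give $\tau(a)\ge\gamma\sum_i\pi_i(a)$ for $a\ne0$. Also $\tau(0)\ge(1-\delta)^k$, so (9) implies $\tau(0)\ge e^{2R}\tau(a)$ for $a\ne0$. Each minimum in $G_\theta(\tau)$ that involves $\tau(0)$ is therefore attained by its other argument. We may thus raise $\tau(0)$, without changing $G_\theta(\tau)$, until $\tau\ge\gamma\sum_i\pi_i$ everywhere. Monotonicity and superadditivity complete the proof. ∎

*Note:* Apart from the choice $\kappa\beta>1$, the derivation of (11) needs only $p_e^{(l)}\to0$ and $\lambda_2\rho'(1)CB(0\to x)>0$. Since $\mathsf{CB}^{(l)}$ is non-increasing, the convergence in *Theorem 2* is then no faster than exponential.
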